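\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathtools, enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\vol}{vol}
\newcommand{\wM}{\widetilde M}
\newcommand{\wD}{\widetilde D}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\HP}{\mathbb{HP}}

\begin{document}
\title[Delocalized eta invariants and the maximum principle]
{Finite approximation of delocalized eta invariants via the maximum principle}
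\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Xie and Yu proved that the delocalized eta invariant of the Dirac operator on a regular covering of a closed spin manifold is the limit of the corresponding invariants of finite coverings, provided that these coverings distinguish the conjugacy class and the scalar curvature is sufficiently large. We give a short proof based on the parabolic maximum principle. It needs only positivity of the scalar curvature, so the largeness hypothesis can be dropped. For general first order elliptic operators we obtain the same conclusion from one quarter of the spectral gap previously required. We also reprove, without higher rho invariants, their theorem that the sequence stabilizes when the maximal Baum--Connes assembly map is rationally an isomorphism.
\end{abstract}
\maketitle

\section{Introduction}

Lott \cite{Lott} attached to each nontrivial conjugacy class of the deck group of a covering a variant of the eta invariant of Atiyah, Patodi and Singer \cite{APS}. These delocalized eta invariants can tell metrics of positive scalar curvature apart \cite{PS2}, but on an infinite covering even the convergence of the defining integral is a problem. Wang, Xie and Yu \cite{WXY} asked when they are limits of the invariants of finite coverings, and gave several sufficient conditions. The aim of this article is a simpler proof of their approximation theorem.

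We begin with the definitions. Let $M$ be a closed Riemannian manifold, $\Gamma$ a finitely generated group, and $\wM\to M$ a regular $\Gamma$-covering\footnote{If $\wM$ is disconnected, points in different components are regarded as being at infinite distance.} with a precompact fundamental domain $\mathcal F$. Let $D$ be a self-adjoint first order elliptic differential operator on a Hermitian bundle $S$ over $M$, and $\wD$ its lift to $\wM$. Write $K_s(x,y)$ for the Schwartz kernel of $\wD e^{-s\wD^2}$. The lifted bundle has the same fiber at $x$ and at $\gamma x$, so we may put
\[
a_\gamma(s)\coloneqq\int_{\mathcal F}\tr K_s(x,\gamma x)\,dx .
\]
For $\alpha\neq e$, the delocalized eta invariant at the conjugacy class $\cl\alpha$ is
\begin{equation}\label{eq:eta}
\eta_{\cl\alpha}(\wD)\coloneqq\int_0^\infty\sum_{\gamma\in\cl\alpha}a_\gamma(s)\,\frac{ds}{\sqrt{\pi s}},
\end{equation}
if the integral converges. The substitution $s=t^2$ gives the formula used in \cite{WXY}.

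Let $\{\Gamma_i\}$ be a sequence of normal subgroups of finite index, with quotient maps $\pi_i\colon\Gamma\to\Gamma/\Gamma_i$, and let $D_i$ be the lift of $D$ to $M_i=\wM/\Gamma_i$. Applied to the finite covering $M_i\to M$, formula \eqref{eq:eta} defines $\eta_{\cl{\pi_i(\alpha)}}(D_i)$.

\begin{definition}[\cite{WXY}]\label{def:dist}
Put $E_i\coloneqq\pi_i^{-1}\cl{\pi_i(\alpha)}\supseteq\cl\alpha$. The sequence $\{\Gamma_i\}$ \emph{distinguishes} $\cl\alpha$ if each finite subset of $\Gamma$ is disjoint from $E_i\setminus\cl\alpha$ for all large $i$.
\end{definition}

Throughout, $\alpha\neq e$ and $\{\Gamma_i\}$ distinguishes $\cl\alpha$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $M$ be a closed spin manifold of positive scalar curvature and $D$ its Dirac operator. Then the integral \eqref{eq:eta} converges absolutely, and
\begin{equation}\label{eq:limit}
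\lim_{i\to\infty}\eta_{\cl{\pi_i(\alpha)}}(D_i)=\eta_{\cl\alpha}(\wD).
\end{equation}
\end{theorem}

This is \cite[Theorems 1.4 and 5.2]{WXY}\footnote{Theorem numbers refer to the arXiv version of \cite{WXY}.} with one hypothesis removed, namely that the spectral gap of $\wD$ exceed a constant $\sigma_\Gamma$ determined by the growth of $\Gamma$. For metrics of positive scalar curvature, Theorem \ref{thm:main} answers both parts of \cite[Question 3.2]{WXY} for every $\Gamma$. To our knowledge, even the convergence of \eqref{eq:eta} for such metrics had been proved only under conditions on the group or the conjugacy class \cite{Lott, PS1, Puschnigg}, or on the size of the gap \cite{CWXY}.

As in \cite{WXY}, the task is to bound $\sum_\gamma|a_\gamma(s)|$ for large $s$. The proof there estimates each term separately. It interpolates between a spectral bound and a Gaussian bound with nearly optimal exponent, both taken from \cite{CWXY}, and it does so on $\wM$ and uniformly on all $M_i$. The resulting decay must then outweigh the growth of $\Gamma$, which is the origin of $\sigma_\Gamma$. A threshold of the same kind appears in the later $\ell^1$-index theory of \cite{WXY2}.

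We estimate the whole sum at once. With suitable phases inserted, the sum over an orbit is the value of a single solution of the spinor heat equation. By the Lichnerowicz formula and the maximum principle, this solution decays exponentially in the supremum norm. The only other input is the standard behavior of heat kernels on bounded time intervals. No sharp constants or growth rates enter, and nothing has to be estimated on the $M_i$.

The decay in the supremum norm is itself classical. It is a case of the semigroup domination of Hess, Schrader and Uhlenbrock \cite{HSU}; see \cite{Arhancet} for a recent application of domination to spinors in $L^p$. Our contribution is its use for \eqref{eq:eta} and \eqref{eq:limit}, and we prove directly the case that we need.

It is remarked in \cite{WXY} that the approximation theorem extends to other operators with a large spectral gap. The next theorem covers this extension. Multiplying $D$ by a positive constant does not change \eqref{eq:eta}, so we always assume that its principal symbol at a covector $\xi$ has norm at most $|\xi|$, as is true for Dirac operators. Let $h$ be the volume entropy of $\wM$ (Definition \ref{def:entropy}).

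\begin{theorem}\label{thm:gap}
Suppose that the spectrum of $\wD$ meets $(-\sigma,\sigma)$ at most in $\{0\}$, for some $\sigma>h/2$. Then \eqref{eq:eta} converges absolutely and \eqref{eq:limit} holds.
\end{theorem}

Here $h/2\leqslant\sigma_\Gamma/4$; see Remark \ref{rem:constant}. Finally, we reprove the stabilization theorem \cite[Theorems 1.2 and 4.3]{WXY} and identify the stable value, which was left open in \cite[Remark 4.4]{WXY}.

\begin{theorem}\label{thm:stable}
In the setting of Theorem \ref{thm:main}, suppose that the maximal Baum--Connes assembly map for $\Gamma$ is rationally an isomorphism. Then $\eta_{\cl{\pi_i(\alpha)}}(D_i)=\eta_{\cl\alpha}(\wD)$ for all large $i$.
\end{theorem}

Positive scalar curvature is the standing hypothesis of \cite{WXY}, and we make no claim about stabilization for other operators. The original proof of stabilization uses maximal higher rho invariants, their functoriality \cite{GXY}, and the determinant map of \cite{XY}. We replace these by the classical Atiyah--Patodi--Singer theorem, following the bordism method that Piazza and Schick \cite{PS1} used for torsion-free groups. From \cite{WXY} we keep the observation that classes in the image of the assembly map have representatives of finite propagation. A bounding manifold also appears, under additional hypotheses, in \cite[Proposition 4.7]{WXY}.

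Section \ref{sec:pre} recalls standard facts on heat kernels and reduces \eqref{eq:limit} to one large time estimate. Section \ref{sec:psc} proves this estimate, and with it Theorem \ref{thm:main}. Theorems \ref{thm:gap} and \ref{thm:stable} are proved in Sections \ref{sec:gap} and \ref{sec:stable}, neither of which is needed for the main result.

\section{Preliminaries}\label{sec:pre}

In this section, $D$ is any operator as in the introduction. The letter $C$ denotes constants that may change from line to line.

\subsection{Heat kernels on covering spaces}

Since $M$ is compact, there is $r>0$ with $d(x,\gamma x)\geqslant r$ for all $x\in\wM$ and $\gamma\neq e$. Also, the number of points of an orbit in a ball grows at most exponentially with the radius, uniformly in the orbit and the center. Hence
\begin{equation}\label{eq:orbit}
\sup_{x,y\in\wM}\ \sum_{\gamma\in\Gamma}e^{-b\,d(y,\gamma x)^2}<\infty\qquad\text{for every }b>0 .
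\end{equation}
Recall the finite propagation property: if $f$ is bounded and continuous and its Fourier transform $\widehat f$ is supported in $[-R,R]$, then $f(\wD)$ enlarges supports by at most $R$ \cite[Section 10.3]{HR}.

Let $H_s(x,y)$ be the kernel of $e^{-s\wD^2}$. The next lemma is standard (see \cite{CGT, Donnelly, Vaillant}); we recall its proof for completeness.

\begin{lemma}\label{lem:heat}
For each $T>0$ there are $C,c,N>0$ such that
\begin{equation}\label{eq:gauss}
|H_s(x,y)|+|K_s(x,y)|\leqslant Cs^{-N}e^{-c\,d(x,y)^2/s}\qquad(0<s\leqslant T).
\end{equation}
The kernel of $D_ie^{-sD_i^2}$, lifted to $\wM\times\wM$, is $\sum_{\beta\in\Gamma_i}K_s(x,\beta y)$.
\end{lemma}

\begin{proof}
The local elliptic and Sobolev estimates are uniform on $\wM$. So there is $m$ such that, for every Schwartz function $g$, the kernel of $g(\wD)$ is pointwise bounded by
\[
C\sup_\lambda\,(1+\lambda^2)^m|g(\lambda)|\leqslant C\sum_{l\leqslant 2m}\|\widehat g^{(l)}\|_{L^1}.
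\]
Let $f(\lambda)=\lambda^je^{-s\lambda^2}$ with $j\in\{0,1\}$, and let $d=d(x,y)$. If $d\leqslant\sqrt s$, take $g=f$. Otherwise take $\widehat g(\xi)=\chi(\xi/d)\widehat f(\xi)$, where $\chi$ is a fixed smooth function equal to $0$ for $|\xi|\leqslant\frac12$ and to $1$ for $|\xi|\geqslant\frac34$. By finite propagation, the kernels of $f(\wD)$ and $g(\wD)$ agree at $(x,y)$. As $\widehat f$ is a constant multiple of $s^{-1/2}\partial_\xi^je^{-\xi^2/4s}$, we get \eqref{eq:gauss} with $c=1/32$.

A larger $m$ gives bounds of the same form for derivatives of the kernels. By \eqref{eq:orbit}, the series $\sum_{\beta\in\Gamma_i}H_s(x,\beta y)$ therefore converges with all derivatives to a fundamental solution of the heat equation on the closed manifold $M_i$. By uniqueness, it is the kernel of $e^{-sD_i^2}$. Now apply $D_i$.
\end{proof}

The second assertion of the lemma gives
\begin{equation}\label{eq:finite}
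\eta_{\cl{\pi_i(\alpha)}}(D_i)=\int_0^\infty\sum_{\gamma\in E_i}a_\gamma(s)\,\frac{ds}{\sqrt{\pi s}} .
\end{equation}

\subsection{A criterion for approximation}

The following lemma is the dominated convergence argument of \cite{WXY}, with the time integral taken first.

\begin{lemma}\label{lem:criterion}
Suppose there are $C,\delta,T>0$ such that
\begin{equation}\label{eq:decay}
\sum_{\gamma\in\Gamma}|\tr K_s(x,\gamma x)|\leqslant Ce^{-\delta s}\qquad(x\in\wM,\ s\geqslant T).
\end{equation}
Then \eqref{eq:eta} converges absolutely and \eqref{eq:limit} holds.
\end{lemma}

\begin{proof}
For $s\leqslant T$ and $d\geqslant r$ we have $d^2/s\geqslant r^2/(2s)+d^2/(2T)$. So \eqref{eq:gauss} and \eqref{eq:orbit} give $\sum_{\gamma\neq e}|a_\gamma(s)|\leqslant Cs^{-N}e^{-cr^2/(2s)}$ for $s\leqslant T$. Together with \eqref{eq:decay}, this shows that
\[
\sum_{\gamma\neq e}m_\gamma<\infty,\qquad\text{where }m_\gamma\coloneqq\int_0^\infty|a_\gamma(s)|\,\frac{ds}{\sqrt{\pi s}} .
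\]
In particular, \eqref{eq:eta} converges absolutely. For large $i$ we have $e\notin E_i$, and \eqref{eq:finite} yields
\[
\big|\eta_{\cl{\pi_i(\alpha)}}(D_i)-\eta_{\cl\alpha}(\wD)\big|\leqslant\sum_{\gamma\in E_i\setminus\cl\alpha}m_\gamma .
\]
The right side tends to zero, since $E_i\setminus\cl\alpha$ eventually avoids each finite set.
\end{proof}

\section{Positive scalar curvature and the maximum principle}\label{sec:psc}

In this section, $D$ is the Dirac operator of a closed spin manifold with scalar curvature $\kappa>0$. We verify \eqref{eq:decay} for any $\delta$ with $0<4\delta<\min\kappa$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:gauss} and \eqref{eq:orbit},
\[
A\coloneqq\sup_{x,y\in\wM}\sum_{\gamma\in\Gamma}|K_1(y,\gamma x)|<\infty .
\]
Fix $x\in\wM$, a unit spinor $v$ at $x$, a finite set $F\subseteq\Gamma$, and complex numbers $\varepsilon_\gamma$ of modulus one. Put
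\[
u(s,y)\coloneqq\sum_{\gamma\in F}\varepsilon_\gamma K_s(y,\gamma x)v,\qquad w\coloneqq e^{2\delta(s-1)}|u|^2 .
\]
Then $w\leqslant A^2$ at $s=1$. We claim that $w\leqslant A^2$ for all $s\geqslant1$.

The Lichnerowicz formula gives $\partial_su=-\wD^2u=-\nabla^*\nabla u-\frac\kappa4u$. For the Laplacian $\Delta=d^*d$ on functions, we have $\Delta|u|^2=2\operatorname{Re}\langle\nabla^*\nabla u,u\rangle-2|\nabla u|^2$. Therefore
\begin{equation}\label{eq:sub}
(\partial_s+\Delta)w\leqslant\Big(2\delta-\frac\kappa2\Big)w .
\end{equation}
Suppose that $w>A^2$ somewhere in $[1,T]\times\wM$, for some $T>1$. By \eqref{eq:gauss}, $w(s,y)$ tends to zero as $y\to\infty$, uniformly for $s\in[1,T]$. So $w$ attains its maximum over $[1,T]\times\wM$, necessarily at a point with $s>1$. At this point $\partial_sw\geqslant0$ and $\Delta w\geqslant0$, whereas the right side of \eqref{eq:sub} is negative. This contradiction proves the claim.

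Given $s\geqslant1$, choose the phases so that $\langle\varepsilon_\gamma K_s(x,\gamma x)v,v\rangle\geqslant0$ for all $\gamma\in F$. Then
\[
\sum_{\gamma\in F}|\langle K_s(x,\gamma x)v,v\rangle|=\langle u(s,x),v\rangle\leqslant Ae^{-\delta(s-1)} .
\]
Let $F$ exhaust $\Gamma$ and sum over $v$ in an orthonormal basis. This gives \eqref{eq:decay}, and Lemma \ref{lem:criterion} completes the proof.
\end{proof}

\section{Spectral gaps and volume entropy}\label{sec:gap}

In this section, we treat general operators, for which no maximum principle is available. Instead we use the wave equation shifted by the bottom of the spectrum, a device from \cite{CGT, Taylor}.

\begin{definition}\label{def:entropy}
The \emph{volume entropy} $h$ of $\wM$ is the infimum of all $b>0$ such that $e^{-bR}\vol B(x,R)$ is bounded for $x\in\wM$ and $R>0$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
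Choose $a$ with $h/2<a<\sigma$ and put $\delta=\sigma^2-a^2$. Fix $\zeta\in C_c^\infty(\wM)$ whose translates $\zeta_\gamma$, $\gamma\in\Gamma$, sum to $1$. For a unit vector $v$ in the fiber at $x$, put $\psi_\gamma=\wD\big(\zeta_\gamma H_1(\cdot,x)v\big)$. By \eqref{eq:gauss} and \eqref{eq:orbit},
\begin{equation}\label{eq:pieces}
K_1(\cdot,x)v=\sum_\gamma\psi_\gamma,\qquad\sum_\gamma\|\psi_\gamma\|_{L^2}\leqslant C,
\end{equation}
with $C$ independent of $x$ and $v$.

For $t\in\mathbb R$, the function $f_t(\lambda)=\cos\big(t\sqrt{\lambda^2-\sigma^2}\big)$ is entire. One of the two square roots lies within $\sigma$ of $\lambda$, so $|f_t(\lambda)|\leqslant e^{|t|(|\operatorname{Im}\lambda|+\sigma)}$. By the Paley--Wiener--Schwartz theorem, $\widehat{f_t}$ is supported in $[-|t|,|t|]$. Thus the support of $f_t(\wD)\psi_\gamma$ has volume at most $Ce^{2a|t|}$. Moreover, $\psi_\gamma$ is orthogonal to $\ker\wD$, and $|f_t|\leqslant1$ on the nonzero spectrum of $\wD$. The Cauchy--Schwarz inequality now gives
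\[
\|f_t(\wD)\psi_\gamma\|_{L^1}\leqslant Ce^{a|t|}\|\psi_\gamma\|_{L^2}.
\]
Since
\[
e^{-s\lambda^2}=\frac{e^{-s\sigma^2}}{\sqrt{4\pi s}}\int_{\mathbb R}e^{-t^2/4s}f_t(\lambda)\,dt,
\qquad
\int_{\mathbb R}\frac{e^{-t^2/4s+a|t|}}{\sqrt{4\pi s}}\,dt\leqslant2e^{a^2s},
\]
it follows that $\|e^{-s\wD^2}\psi_\gamma\|_{L^1}\leqslant Ce^{-\delta s}\|\psi_\gamma\|_{L^2}$. Summing over $\gamma$ by means of \eqref{eq:pieces}, and using $K_s(x,y)=K_s(y,x)^*$, we obtain $\int_{\wM}|K_{s+1}(x,y)|\,dy\leqslant Ce^{-\delta s}$. Finally, the semigroup law, \eqref{eq:gauss} and \eqref{eq:orbit} give
\[
\sum_\gamma|K_{s+2}(x,\gamma x)|\leqslant\int_{\wM}|K_{s+1}(x,y)|\sum_\gamma|H_1(y,\gamma x)|\,dy\leqslant Ce^{-\delta s}.
\]
So Lemma \ref{lem:criterion} applies.
\end{proof}

\begin{remark}\label{rem:constant}
The constant of \cite{WXY} is $\sigma_\Gamma=2K_\Gamma/\theta_0$. Here $K_\Gamma$ is the exponential growth rate of $\Gamma$ for a word length $\ell$, and
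\[
\theta_0=\liminf_{\ell(\gamma)\to\infty}\ \inf_{x\in\mathcal F}\frac{d(x,\gamma x)}{\ell(\gamma)} .
\]
For $0<\theta<\theta_0$, a ball of radius $R$ centered in $\mathcal F$ is covered by the translates $\gamma\mathcal F$ with $\ell(\gamma)\leqslant R/\theta+C$. Hence $h\leqslant K_\Gamma/\theta_0$, that is, $h/2\leqslant\sigma_\Gamma/4$.
\end{remark}

\section{Bordism and stabilization}\label{sec:stable}

In this section, we prove Theorem \ref{thm:stable} by studying how ordinary eta invariants depend on a finite-dimensional unitary representation $\rho$ of $\Gamma$. A subscript $\rho$ on a Dirac operator indicates twisting by the associated flat bundle. We write $\rho_*\colon K_0(C^*_{\max}(\Gamma))\to\mathbb Z$ for the induced map, $\mu_{\max}\colon K_*^\Gamma(\underline E\Gamma)\to K_*(C^*_{\max}(\Gamma))$ for the assembly map, and $\varphi\colon M\to B\Gamma$ for the classifying map of $\wM$.

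We use the following results from index theory.
\begin{enumerate}[label=(\alph*)]
\item If $\mu_{\max}$ is rationally injective and $M$ is spin with positive scalar curvature, then $\varphi_*(\widehat A(TM)\cap[M])=0$ in $H_*(B\Gamma;\mathbb Q)$. This is Rosenberg's theorem \cite{Rosenberg}, combined with the rational injectivity of $K_*(B\Gamma)\to K_*^\Gamma(\underline E\Gamma)$ \cite[Section 7]{BCH}.

\item Let $W\to B\Gamma$ be a compact even-dimensional spin manifold whose metric is a product near $\partial W$ and has positive scalar curvature on $\partial W$. The Atiyah--Patodi--Singer theorem \cite{APS} states that
\[
\ind D_{W,\rho}=\dim\rho\int_W\widehat A(TW)-\tfrac12\,\eta(D_{\partial W,\rho}).
\]
Here $\eta(B)=\int_0^\infty\Tr(Be^{-sB^2})\,ds/\sqrt{\pi s}$, which converges for twisted Dirac operators $B$ by \cite{BF}. Moreover, $\ind D_{W,\rho}=\rho_*\Ind(W)$ for all $\rho$, where $\Ind(W)\in K_0(C^*_{\max}(\Gamma))$ is the index of the Dirac operator twisted by the Mishchenko bundle, on $W$ with a cylindrical end attached; see \cite{Bunke} and \cite[Section 2]{PS1}.

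\item Every class in $K_0^\Gamma(\underline E\Gamma)$ is represented by an equivariant twisted Dirac operator $D_Z$ on a proper cocompact $\mathrm{spin}^c$ $\Gamma$-manifold $Z$ without boundary whose components have even dimension \cite{BHS}.
\end{enumerate}

\begin{definition}
A function of $\rho$ is a \emph{finite character sum} if it equals $\sum_\gamma b_\gamma\tr\rho(\gamma)$ for complex numbers $b_\gamma$ that are independent of $\rho$ and vanish for all but finitely many $\gamma\in\Gamma$.
\end{definition}

\begin{lemma}\label{lem:character}
For each $z\in K_0^\Gamma(\underline E\Gamma)$, the function $\rho\mapsto\rho_*\mu_{\max}(z)$ is a finite character sum.
\end{lemma}

\begin{proof}
Represent $z$ by $D_Z$ as in (c). By the definition of assembly, $\rho_*\mu_{\max}(z)$ is the Fredholm index of the operator $D_{Z,\rho}$ that $D_Z$ induces on $\rho$-equivariant sections. Choose an even Schwartz function $g$ with $g(0)=1$ and $\widehat g$ compactly supported. By the McKean--Singer formula, this index is the supertrace of $g(D_{Z,\rho})$. By finite propagation, $g(D_{Z,\rho})$ acts on equivariant sections by integration against the kernel $k$ of $g(D_Z)$. Thus, if $\zeta\in C_c^\infty(Z)$ is a nonnegative function whose translates sum to $1$,
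\[
\rho_*\mu_{\max}(z)=\sum_{\gamma\in\Gamma}\tr\rho(\gamma)\int_Z\zeta(x)\str\big(k(x,\gamma x)\gamma\big)\,dx .
\]
The action is proper and $k$ is supported within bounded distance of the diagonal, so only finitely many of the integrals are nonzero.
\end{proof}

The next lemma is a version of the bordism step in \cite{PS1}.

\begin{lemma}\label{lem:bordism}
If $\varphi_*(\widehat A(TM)\cap[M])=0$, then there is a compact spin manifold $W\to B\Gamma$ whose boundary consists of $q\geqslant1$ copies of $(M,\varphi)$ and finitely many products $X\times\HP^j$ with $j\geqslant2$. On each product, the map to $B\Gamma$ factors through $X$.
\end{lemma}

\begin{proof}
The rational spin bordism ring is a polynomial ring on any sequence of spin manifolds of dimensions $4,8,12,\dots$ with nonzero Milnor numbers \cite{Stong}. The Milnor number of a K3 surface is nonzero, and that of $\HP^j$ is $\pm(2j+2-4^j)$. So
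\[
\Omega^{\mathrm{spin}}_*\otimes\mathbb Q=\mathbb Q[\mathrm{K3},\HP^2,\HP^3,\dots].
\]
Rational framed bordism is rational homology. We may therefore choose stably framed manifolds $Y_l\to B\Gamma$ whose fundamental classes $y_l$ form a basis of $H_*(B\Gamma;\mathbb Q)$. As the Atiyah--Hirzebruch spectral sequence collapses rationally, the $[Y_l]$ form a basis of $\Omega_*^{\mathrm{spin}}(B\Gamma)\otimes\mathbb Q$ over the ring above.

Write $[M,\varphi]=\sum_l[Y_l]\cdot P_l$, with each $P_l$ homogeneous. By bordism invariance and the stable triviality of $TY_l$,
\[
0=\varphi_*(\widehat A(TM)\cap[M])=\sum_l\widehat A(P_l)\,y_l .
\]
So each $P_l$ has $\widehat A$-genus zero. Since $\widehat A(\mathrm{K3})\neq0$ and $\widehat A(\HP^j)=0$, every monomial occurring in $P_l$ has a factor $\HP^j$. Multiplying by a suitable positive integer $q$ turns this rational relation into a bordism.
\end{proof}

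\begin{proof}[Proof of Theorem \ref{thm:stable}]
If $\dim M$ is even, then $K_s$ is odd for the grading of the spinor bundle, so all $a_\gamma$ vanish and there is nothing to prove. Assume that $\dim M$ is odd. By (a), Lemma \ref{lem:bordism} provides a manifold $W$. Give each $X\times\HP^j$ a product metric in which the standard metric of $\HP^j$ is shrunk until the scalar curvature is positive. On this product,
\[
\Tr\big(D_{X\times\HP^j,\rho}\,e^{-sD^2_{X\times\HP^j,\rho}}\big)
=\Tr\big(D_{X,\rho}\,e^{-sD_{X,\rho}^2}\big)\cdot\ind D_{\HP^j}=0 .
\]
Extend the boundary metrics over $W$, as a product near $\partial W$. By (b),
\[
\frac q2\,\eta(D_\rho)=\tr\rho(e)\int_W\widehat A(TW)-\rho_*\Ind(W).
\]
By rational surjectivity, a positive multiple of $\Ind(W)$ lies in the image of $\mu_{\max}$. Lemma \ref{lem:character} therefore shows that $\eta(D_\rho)$ is a finite character sum, say $\sum_\gamma b_\gamma\tr\rho(\gamma)$.

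The indicator function of $E_i$ comes from a class function on the finite group $\Gamma/\Gamma_i$. Write it as $\sum_\rho\lambda_\rho\tr\rho$, where $\rho$ runs over the irreducible representations of that group. For these $\rho$, Lemma \ref{lem:heat} gives $\Tr(D_\rho e^{-sD_\rho^2})=\sum_\gamma a_\gamma(s)\tr\rho(\gamma)$. Hence, by \eqref{eq:finite},
\[
\eta_{\cl{\pi_i(\alpha)}}(D_i)=\sum_\rho\lambda_\rho\,\eta(D_\rho)=\sum_{\gamma\in E_i}b_\gamma .
\]
Only finitely many $b_\gamma$ are nonzero, so by Definition \ref{def:dist} the last sum equals $\sum_{\gamma\in\cl\alpha}b_\gamma$ for all large $i$. Thus the sequence stabilizes, and Theorem \ref{thm:main} identifies its stable value with $\eta_{\cl\alpha}(\wD)$.
\end{proof}

\end{document}
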